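\documentclass[11pt]{amsart}

\usepackage{times}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theo}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Weakly small fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

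\begin{abstract}
This paper deals with fields having few types in one variable.
Our main result is:
\begin{theo}
Let $K$ be an infinite field of characteristic $p>0$.
Suppose that over each finite subset of $K$ there are only countably many
complete types in one variable.
Then $K$ is algebraically closed.
\end{theo}
This settles in positive characteristic the problem of whether infinite weakly
small fields are algebraically closed; previously only characteristic $2$ was
known. We also obtain a local version, which involves the types over a single
finite set.
\end{abstract}

\maketitle

\section{Introduction}

Galois theory reduces the question of whether a perfect field $K$ is
algebraically closed to two equations.
If $K$ has a proper finite extension, then some finite extension $L$ of $K$
has a cyclic extension of prime degree.
In the presence of roots of unity, the latter is obtained by solving
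$x^\ell=a$ or $x^p-x=a$, for some $a\in L$.
It is therefore enough to know that certain endomorphisms of $L^\times$ and
$L^+$ are onto.
For a model theorist, $L$ is the set $K^m$ with definable operations, and
surjectivity follows from any good notion of size for the definable subsets of
$K^m$.
This is how Macintyre~\cite{Ma} proved that infinite $\omega$-stable fields are
algebraically closed.
The result was extended to superstable fields by Cherlin and
Shelah~\cite{ChSh}, and by Wagner~\cite{Wa1} to {\em small} fields,
{\em i.e.} those with countably many $m$-types over the empty set for every
$m$.

The situation is very different when the hypothesis concerns only the subsets
of $K$ itself, since it then gives no direct information on $K^m$.
The oldest problem of this kind is the conjecture of Podewski~\cite{Po} that
{\em minimal} fields, in which every definable subset of $K$ is finite or
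cofinite, are algebraically closed.
Wagner~\cite{Wa2} proved it in positive characteristic.
Partial results in characteristic $0$ are due to Krupi\'nski, Tanovi\'c and
Wagner~\cite{KTW}, and recently to Conant, Freitag, Terry and Ye~\cite{CFTY},
who treat bounded minimal fields.

{\em Weak smallness} was introduced by Belegradek as a common generalisation of
smallness and minimality.
A structure $M$ in a countable language is weakly small if the space $S_1(A)$
of complete $1$-types over $A$ is countable for each finite $A\subseteq M$.
The types are not required to be realised in $M$, but the parameters must come
from $M$: nothing is assumed about elementary extensions.
After Wagner's two theorems, the natural problem is whether every infinite
weakly small field is algebraically closed; see \cite[Question~3]{Mi1}.
The best results to date are those of Milliet.
He showed that such a field is closed under radicals~\cite{Mi1}, and that its
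finite extensions have no Artin--Schreier extension~\cite{Mi2}.
This gives a positive answer in characteristic $2$, where all Galois groups
then have odd order and so are solvable.
In odd characteristic, the Kummer extensions of finite extensions of $K$
remained out of reach.

{\em Homogeneity} offers another way to pass from $K$ to $K^m$.
Hyttinen, Lessmann and Shelah~\cite{HLS} carried out Macintyre's argument for
fields with a homogeneous pregeometry.
Their idea is to let automorphisms do the work of definability and rank: one
knows the orbits of single elements over finite sets, and one moves a tuple one
coordinate at a time.
In the same paper, they study groups of automorphisms whose action is
determined by a finite tuple, by passing to the stabiliser of one point after
another.
A weakly small field need not come with a pregeometry, but our argument
resembles theirs in these two respects.
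We prove:

\begin{theorem}\label{t:intro1}
Every infinite weakly small field of positive characteristic is algebraically
closed.
\end{theorem}

This contains the positive characteristic cases of both theorems of Wagner, as
well as Milliet's theorem in characteristic $2$.
We do not settle the problem in characteristic $0$, where it includes
Podewski's conjecture; Remark~\ref{r:zero} explains where our method stops.

The heart of the proof is a local statement, in which types are counted over
one set only.
We write $\Fbar$ for the algebraic closure of the prime field.

\begin{theorem}\label{t:intro2}
Let $K$ be a perfect field containing $\Fbar$, and let $A\subseteq K$ be
finite.
If $S_1(A)$ is countable, then $K$ contains an algebraic closure of $\Fp(A)$.
\end{theorem}

The group which we analyse comes from the Frobenius map.
(Wagner's proof for minimal fields also uses this map as an automorphism, in
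order to show that $\Fbar$ is an elementary substructure. We do not produce
such a substructure.)
Let $a$ belong to a finite extension $L$ of $K$, and let $\ell\neq p$ be a
prime.
Modulo $\ell^n$-th powers, the Frobenius map multiplies the class of $a$ by
$p$.
In a large elementary extension we can take limits of its iterates.
If $a$ is not an $\ell$-th power, we obtain automorphisms which multiply the
class of $a$ by uncountably many different $\ell$-adic units.
On the other hand, the automorphisms fixing a suitable finite tuple of $K$ give
only finitely many units.
The contradiction comes from showing that each coordinate of this tuple can be
fixed at the cost of a countable index.

The rest of the paper has three sections.
The first is purely algebraic; it contains the statement on countable indices
and the construction of the group of multipliers.
In the second we apply this to the Frobenius map, treating the Kummer and
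Artin--Schreier equations together, and we prove Theorem~\ref{t:intro2}.
In the third we check that an infinite weakly small field is perfect and
contains $\Fbar$, and we deduce Theorem~\ref{t:intro1}.

\section{Groups acting with few orbits}

In this section, $G$ is a group acting on a set $\Omega$.
For a finite tuple $\bar b$ of $\Omega$, we write $G_{\bar b}$ for its
pointwise stabiliser.
The word {\em countable} includes finite.

The following notion resembles the determinacy of group actions
in~\cite{HLS}.

\begin{definition}
A homomorphism $\chi$ from $G$ to a group is {\em almost determined by
$\bar b$} if $\chi(G_{\bar b})$ is finite.
\end{definition}

\begin{theorem}\label{t:orbits}
Let $\chi$ be a homomorphism on $G$ which is almost determined by
$\bar b=(b_1,\dots,b_n)$.
Suppose that there is a subgroup $H\subseteq G_{\bar b}$ such that
\begin{enumerate}
\item $\chi$ is trivial on $H$;
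\item $H$ has countably many orbits on $\Omega$.
\end{enumerate}
Then $\chi(G)$ is countable.
\end{theorem}

\begin{proof}
For $i\leq n$, let $G_i$ be the pointwise stabiliser of $b_1,\dots,b_i$.
Thus $G_0=G$, and $\chi(G_n)$ is finite.
It is enough to show that $\chi(G_{i+1})$ has countable index in $\chi(G_i)$,
for each $i<n$.

Let $\sigma,\sigma'\in G_i$, and suppose that $\sigma(b_{i+1})$ and
$\sigma'(b_{i+1})$ are in the same $H$-orbit.
Choose $\tau\in H$ with $\tau\sigma(b_{i+1})=\sigma'(b_{i+1})$.
Since $\tau$ fixes $\bar b$, it belongs to $G_i$, and so
\[
(\sigma')^{-1}\tau\sigma\in G_{i+1}.
\]
By (1), we get $\chi(\sigma')^{-1}\chi(\sigma)\in\chi(G_{i+1})$.
Hence the coset $\chi(\sigma)\chi(G_{i+1})$ depends only on the $H$-orbit of
$\sigma(b_{i+1})$.
By (2), there are countably many such cosets.
\end{proof}

\begin{remark}
The group $H$ may have uncountably many orbits on $\Omega^2$.
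The proof never needs to stabilise any of the new points $\sigma(b_j)$; every
comparison takes place over the original tuple $\bar b$.
This is why types in one variable, over parameters from the given field, will
be enough.
\end{remark}

We now describe the homomorphisms to which the theorem will be applied.
Let $R$ be a principal ideal domain, $\pi$ a prime element of $R$, and $V$ an
$R$-module.
We set
\[
\hat R=\varprojlim R/\pi^nR
\quad\text{and}\quad
\hat V=\varprojlim V/\pi^nV,
\]
and we denote by $\hat a$ the image of $a\in V$ in $\hat V$.
Then $\hat V$ is an $\hat R$-module, and each automorphism of the $R$-module
$V$ induces an $\hat R$-linear automorphism of $\hat V$.

\begin{definition}
An element $a\in V$ is {\em $\pi$-free} if $\pi^na\notin\pi^{n+1}V$ for every
$n<\omega$.
An automorphism $\sigma$ of $V$ {\em scales} $a$ if
$\sigma(\hat a)=\lambda\hat a$ for some unit $\lambda$ of $\hat R$.
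\end{definition}

\begin{lemma}\label{l:mult}
Let $a\in V$ be $\pi$-free.
The automorphisms of $V$ which scale $a$ form a group.
For each of them the unit $\lambda$ is unique, and the map
$\chi:\sigma\mapsto\lambda$ is a homomorphism to $\hat R^\times$.
\end{lemma}

\begin{proof}
We first check that if $\rho\in R$ and $\rho a\in\pi^nV$, then
$\rho\in\pi^nR$.
Otherwise $\rho=\pi^k\rho'$, with $k<n$ and $\rho'$ prime to $\pi$.
Choose $u,v\in R$ such that $u\rho'+v\pi=1$.
Then
\[
\pi^ka=u\rho a+v\pi^{k+1}a\in\pi^{k+1}V,
\]
which is impossible since $a$ is $\pi$-free.

It follows that the annihilator of $\hat a$ in $\hat R$ is zero, so $\lambda$
is unique.
If $\sigma(\hat a)=\lambda\hat a$ and $\sigma'(\hat a)=\lambda'\hat a$, then by
$\hat R$-linearity $\sigma\sigma'(\hat a)=\lambda\lambda'\hat a$ and
$\sigma^{-1}(\hat a)=\lambda^{-1}\hat a$.
\end{proof}

\section{The Frobenius map on a finite extension}

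From now on, all fields have characteristic $p>0$.
We view them as structures in the language of rings.
This is no restriction, since passing to a reduct cannot increase the number of
types.

\begin{notation}\label{n:cases}
We consider two cases simultaneously.
In each of them we attach to a field $L$ a module $V(L)$ over a ring $R$, and
we single out elements $F,\pi\in R$.
\begin{itemize}
\item
{\em The multiplicative case.}
Here $V(L)=L^\times$, $R=\mathbb Z$, $F=p$, and $\pi=\ell$ is a prime different
from $p$.
\item
{\em The additive case.}
Here $V(L)=L^+$, $R=\Fp[F]$ is a polynomial ring in which $F$ acts by
$x\mapsto x^p$, and $\pi=F-1$.
\end{itemize}
In statements which cover both cases, we write $V(L)$ additively.
\end{notation}

In both cases, $F$ acts on $V(L)$ as the Frobenius map.
Each element of $R$ acts by a map definable without parameters, so field
automorphisms are $R$-linear and the subgroups $\pi^nV(L)$ are definable.
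The equation $\pi x=a$ is the Kummer equation $x^\ell=a$ in the first case, and
the Artin--Schreier equation $x^p-x=a$ in the second.

The ring $\hat R$ is $\mathbb Z_\ell$ or $\Fp[[\pi]]$, and $F$ is an element of
infinite order in the profinite group $\hat R^\times$.
Let $\Lambda$ be the closed subgroup generated by $F$.
It is an infinite profinite group, hence uncountable.
For each $\lambda\in\Lambda$ and $n<\omega$, there is an integer $k\geq0$ with
$F^k\equiv\lambda\pmod{\pi^n}$.

The next proposition is the main step.
For weakly small fields, the additive case follows from~\cite{Mi2}, where the
method is different; the multiplicative case is the new one.

\begin{proposition}\label{p:frob}
Let $K$ be a perfect field, let $L=K(\theta)$ be an extension of finite degree
$m$, and let $a\in V(L)$.
Let $\bar b$ be the tuple of $K$ consisting of the coefficients of the minimal
polynomial of $\theta$ and the coordinates of $a$ in the basis
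$1,\theta,\dots,\theta^{m-1}$.
If the space $S_1(\bar b)$ of the field $K$ is countable, then
\[
a\in\pi V(L)+V(L\cap\Fbar).
\]
\end{proposition}

\begin{proof}
It is enough to show that $a$ is not $\pi$-free.
Indeed, if $\pi^na=\pi^{n+1}a'$, then $a-\pi a'$ is in the kernel of $\pi^n$,
and this kernel consists of roots of a nonzero polynomial over $\Fp$.

Suppose, then, that $a$ is $\pi$-free in $V(L)$.
Consider the pair $(L,K)$, {\em i.e.} the field $L$ with a predicate for $K$.
Let $(\LL,\KK)$ be an $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous
elementary extension of this pair.
By elementarity, $a$ is $\pi$-free in $V(\LL)$, and
$1,\theta,\dots,\theta^{m-1}$ is a basis of $\LL$ over $\KK$.

Let $G$ be the group of automorphisms of $(\LL,\KK)$ which scale $a$, and let
$\chi:G\rightarrow\hat R^\times$ be given by Lemma~\ref{l:mult}.
We estimate the image of $\chi$ in two ways.

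\begin{claim}\label{c:large}
$\chi(G)$ contains $\Lambda$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\lambda\in\Lambda$, and for each $n$ choose $k_n\geq0$ with
$F^{k_n}\equiv\lambda\pmod{\pi^n}$.
Consider the partial type over $a$, in the variable $y$, which says that $y$
has the same type as $a$ over the empty set in $(\LL,\KK)$, and that
\[
y-F^{k_n}a\in\pi^nV(\LL),\quad\text{for each $n<\omega$}.
\]
The fields $\KK$ and $\LL$ are perfect, so the Frobenius map is an automorphism
of the pair.
Hence $F^{k_N}a$ has the same type as $a$, for every $N$.
It also satisfies the displayed condition for all $n\leq N$, because
$F^{k_N}\equiv F^{k_n}\pmod{\pi^n}$.
Thus the partial type is consistent, and by saturation it is realised by some
$a'$.
By strong homogeneity, there is an automorphism $\sigma$ of $(\LL,\KK)$ with
$\sigma(a)=a'$.
Then $\sigma(\hat a)=\lambda\hat a$, so $\sigma\in G$ and
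$\chi(\sigma)=\lambda$.
\end{proof}

\begin{claim}\label{c:small}
$\chi(G)$ is countable.
\end{claim}

\begin{proof}[Proof of the claim]
We apply Theorem~\ref{t:orbits} to the action of $G$ on $\Omega=\KK$.

First, $\chi$ is almost determined by $\bar b$.
Indeed, if $\sigma\in G$ fixes $\bar b$, then $\sigma(\theta)$ is a root of the
minimal polynomial of $\theta$, and $\sigma(a)$ is determined by
$\sigma(\theta)$.
So $\sigma(a)$, and with it $\chi(\sigma)$, takes at most $m$ values.

Now let $H$ be the group of all automorphisms of $(\LL,\KK)$ which fix $\bar b$
and $\theta$.
These automorphisms fix $a$, so $H\subseteq G_{\bar b}$ and $\chi$ is trivial
on $H$.

It remains to count the orbits of $H$ on $\KK$.
Taking coordinates in the basis $1,\theta,\dots,\theta^{m-1}$, we can define
the structure $(\LL,\KK,\theta)$ in the field $\KK$, with parameters $\bar b$.
Hence each subset of $\KK$ definable in the pair over $\bar b\theta$ is
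definable in the field $\KK$ over $\bar b$.
Two elements of $\KK$ with the same type over $\bar b$ in this field therefore
have the same type over $\bar b\theta$ in the pair.
By strong homogeneity, they are in the same $H$-orbit.
Since $K\prec\KK$ and $S_1(\bar b)$ is countable, $H$ has countably many orbits
on $\KK$.
\end{proof}

As $\Lambda$ is uncountable, the two claims contradict each other.
\end{proof}

We can now prove the local theorem.

\begin{theorem}\label{t:local}
Let $K$ be a perfect field containing $\Fbar$, and let $A\subseteq K$ be
finite.
If $S_1(A)$ is countable, then $K$ contains an algebraic closure of $\Fp(A)$.
\end{theorem}

\begin{proof}
Let $K_0$ be the set of elements of $K$ which are algebraic over $\Fp(A)$.
We must show that $K_0$ is algebraically closed.
The field $K_0$ is perfect and relatively algebraically closed in $K$, so the
extension $K/K_0$ is regular.
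Moreover, $S_1(\bar b)$ is countable for each finite tuple $\bar b$ of $K_0$.
This is because $\bar b$ has finitely many conjugates over $A$, so that a type
over $A$ has finitely many extensions to $A\bar b$.

Let $L_0=K_0(\theta)$ be a finite extension of $K_0$, and let $L=K(\theta)$.
By regularity, $\theta$ has the same minimal polynomial over $K$ as over $K_0$,
and $L_0$ is relatively algebraically closed in $L$.
Let $a\in V(L_0)$, in either case of Notation~\ref{n:cases}.
The tuple $\bar b$ attached to $\theta$ and $a$ in Proposition~\ref{p:frob}
lies in $K_0$, so
\[
a\in\pi V(L)+V(\Fbar).
\]
Since $V(\Fbar)=\pi V(\Fbar)$, the equation $\pi x=a$ has a solution in $L$.
This solution is algebraic over $L_0$, hence belongs to $L_0$.

We have shown that in every finite extension $L_0$ of $K_0$ the maps
$x\mapsto x^p-x$ and $x\mapsto x^\ell$ (for all primes $\ell\neq p$) are onto.
We finish as in~\cite{Ma}.
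If the perfect field $K_0$ is not algebraically closed, it has a nontrivial
finite Galois extension $E$.
Let $L_0$ be the fixed field of a subgroup of prime order of the Galois group.
Since $L_0$ contains all roots of unity, $E$ is a Kummer or an Artin--Schreier
extension of $L_0$, a contradiction.
\end{proof}

\section{The weakly small case}

To deduce the main theorem, we need to know that an infinite weakly small field
is perfect and contains $\Fbar$.
Both statements follow from the results of Milliet~\cite{Mi1}, \cite{Mi2}.
For completeness we give direct proofs.
The use of binary trees and of Cantor--Bendixson rank goes back to
Wagner~\cite{Wa1} and Milliet.

Until Theorem~\ref{t:main}, $K$ is an infinite weakly small field.
A {\em binary tree over $A$} is a family $(X_s:s\in2^{<\omega})$ of nonempty
$A$-definable subsets of $K$ such that $X_{s0}$ and $X_{s1}$ are disjoint
subsets of $X_s$.
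Its branches extend to $2^{\aleph_0}$ different types, so there is no binary
tree over a finite subset of $K$.

\begin{lemma}\label{l:perfect}
$K$ is perfect.
\end{lemma}

\begin{proof}
Suppose that $a\in K\setminus K^p$.
Then $a^{p^n}\in K^{p^n}\setminus K^{p^{n+1}}$ for each $n$.
Hence the additive cosets
\[
X_s=\sum_{i<n}s(i)\,a^{p^i}+K^{p^n},\quad\text{for $s\in2^n$},
\]
form a binary tree over $\{a\}$.
\end{proof}

We shall use the following consequence of Weil's theorem on curves over finite
fields; see \cite[Corollary~11.2.4]{FrJa}.

\begin{fact}\label{f:pac}
If $k$ is an infinite algebraic extension of $\Fp$, then every absolutely
irreducible variety defined over $k$ has a $k$-rational point.
\end{fact}

\begin{proposition}\label{p:constants}
$K$ contains $\Fbar$.
\end{proposition}

\begin{proof}
Let $k=K\cap\Fbar$, and suppose that $k\neq\Fbar$.
The absolute Galois group of $k$ is procyclic and nontrivial.
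Let $\ell$ be the least prime such that $k$ has an extension of degree $\ell$.
If $\ell=p$, we place ourselves in the additive case of
Notation~\ref{n:cases}.
If $\ell\neq p$, we use the multiplicative case with $\pi=\ell$.
Notice that $k$ then contains the $\ell$-th roots of unity, since they generate
a cyclic extension of degree less than $\ell$.

By Artin--Schreier or Kummer theory, $V(k)/\pi V(k)$ is cyclic of order $\ell$.
Let $c\in V(k)$ represent a generator.
The natural map
\[
V(k)/\pi V(k)\rightarrow V(K)/\pi V(K)
\]
is injective, since $k$ is relatively algebraically closed in $K$.
It is surjective by Lemma~\ref{l:perfect} and Proposition~\ref{p:frob}, applied
with $L=K$.
Thus $\pi V(K)$ has exactly $\ell$ cosets in $V(K)$.
They are definable over $c$, and translation by $c$ in $V(K)$ permutes them
cyclically.
We distinguish two possibilities.

\medskip
{\em Suppose first that $K=k$.}
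In the multiplicative case, let $f_0,f_1,\dots$ be distinct monic irreducible
polynomials in $\Fp[x]$.
In the additive case, let $f_i=x^{ip+1}$.
In either case the $f_i$ are linearly independent in the
$\mathbb F_\ell$-vector space $V(\Fbar(x))/\pi V(\Fbar(x))$.
In the first case this holds because they have simple roots and no common
root.
In the second, each nontrivial $\Fp$-linear combination of them is a polynomial
of degree prime to $p$.

For $s\in2^n$, let $X_s$ be the set of $x\in K$ such that, for each $i<n$,
\[
f_i(x)\in V(K)\quad\text{and}\quad f_i(x)\in s(i)c+\pi V(K).
\]
By the independence of the $f_i$, the equations $\pi y_i=f_i(x)-s(i)c$, for
$i<n$, define an absolutely irreducible curve.
(In the multiplicative case they read $y_i^\ell=c^{-s(i)}f_i(x)$, with
$y_i\neq0$.)
This curve has a $K$-rational point by Fact~\ref{f:pac}, so $X_s$ is nonempty.
Since $c\notin\pi V(K)$, the $X_s$ form a binary tree over $\{c\}$, a
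contradiction.

\medskip
{\em Suppose now that $K$ contains an element $t$ transcendental over $\Fp$.}
Let $A$ consist of $c$, $t$, and a square root of $-1$ if there is one in $K$.
Let $\Gamma=\Fp(A)$; it is an infinite field whose elements are definable over
$A$.
Let $S$ be the space of types over $A$ of points of the projective line
$K\cup\{\infty\}$.
It is compact and countably infinite.
Hence the set $\Theta$ of its points of maximal Cantor--Bendixson rank is
finite and nonempty, and contains no isolated point.
In particular, each $r\in\Theta$ contains $x\neq0,\infty$, and so specifies one
of the $\ell$ cosets of $\pi V(K)$.

The group $\PGL_2(\Gamma)$ acts on $S$ by homeomorphisms, and therefore
permutes $\Theta$.
Let $N$ be the kernel of its action on $\Theta$; it is a normal subgroup of
finite index.
The set of $u\in\Gamma$ such that $x\mapsto x+u$ belongs to $N$ is an additive
subgroup of finite index, so it is nonzero.
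By normality it is stable under multiplication by $\Gamma^\times$, so it is all
of $\Gamma$.
The translations and their conjugates generate the image of $\SL_2(\Gamma)$.
Thus $N$ contains the maps
\[
x\mapsto x+u,\qquad x\mapsto u^2x,\qquad x\mapsto-1/x,
\]
for all $u\in\Gamma^\times$.

In the additive case, $x\mapsto x+c$ moves every coset of $\pi V(K)$, so it
cannot fix a point of $\Theta$.
In the multiplicative case with $\ell$ odd, the same is true of
$x\mapsto c^2x$.
Both are contradictions.

There remains the multiplicative case with $\ell=2$.
Since $x\mapsto-1/x$ fixes a point of $\Theta$, it preserves a coset of the
nonzero squares, and so $-1$ is a square in $K$.
By the choice of $A$, it is a square in $\Gamma$, so $x\mapsto-x$ belongs to
$N$.
Let $h:S\rightarrow S$ be the continuous map induced by $x\mapsto x^2$.
If $h(r)=h(r')$, then $r'$ is either $r$ or the image of $r$ under
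$x\mapsto-x$.
So $h$ has finite fibres, and it is injective on $\Theta$.

A continuous map from $S$ to $S$ with finite fibres does not lower the
Cantor--Bendixson rank.
This follows by induction: if $r$ is the limit of a sequence of distinct points
of rank at least $\alpha$, then $h(r)$ is the limit of their images, which are
infinite in number and have rank at least $\alpha$.
Hence $h(\Theta)\subseteq\Theta$, and as $\Theta$ is finite, $h(\Theta)=\Theta$.
Every type in $\Theta$ therefore says that $x$ is a nonzero square.
But $x\mapsto cx$ permutes $\Theta$, and $c$ is not a square in $K$.
This is the final contradiction.
\end{proof}

We are ready for the main theorem, which we state again in full.

\begin{theorem}\label{t:main}
Let $K$ be an infinite field of characteristic $p>0$, possibly with additional
structure.
Suppose that $S_1(A)$ is countable for each finite $A\subseteq K$.
Then $K$ is algebraically closed.
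\end{theorem}

\begin{proof}
We may forget the additional structure.
By Lemma~\ref{l:perfect} and Proposition~\ref{p:constants}, the field $K$ is
perfect and contains $\Fbar$.
Let $f\in K[x]$ be nonconstant, and let $A$ be the set of its coefficients.
By Theorem~\ref{t:local}, $K$ contains an algebraic closure of $\Fp(A)$, so $f$
has a root in $K$.
\end{proof}

Recall that a structure has an {\em ordinal Cantor rank} if the Boolean algebra
of its subsets definable with parameters is superatomic.
The minimal structures are those of Cantor rank $1$ and degree $1$.

\begin{corollary}
An infinite field of positive characteristic which has an ordinal Cantor rank,
in any language, is algebraically closed.
\end{corollary}

\begin{proof}
Let $A$ be finite.
The subsets definable over $A$ in the language of rings form a countable
subalgebra of a superatomic Boolean algebra.
This subalgebra is superatomic, so its Stone space $S_1(A)$ is countable.
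Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}\label{r:zero}
In the multiplicative case of Proposition~\ref{p:frob}, the essential use of
the characteristic is in Claim~\ref{c:large}.
In characteristic $0$, a power map on $L^\times$ still multiplies the class of
$a$ by an $\ell$-adic unit of infinite order.
But it is not an automorphism of the pair $(L,K)$, so it does not give a group
to which Theorem~\ref{t:orbits} applies.
\end{remark}

\begin{question}
Is every weakly small field of characteristic $0$ algebraically closed?
\end{question}

Gogacz and Krupi\'nski~\cite{GoKr} conjecture that quasiminimal fields are
algebraically closed, and they note that this is open in positive
characteristic too.
By Theorem~\ref{t:main}, a counterexample of characteristic $p$ would have
uncountably many $1$-types over some finite set.

\begin{question}
Can countability in Theorem~\ref{t:orbits} be replaced by a condition which
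holds in every quasiminimal field of positive characteristic?
\end{question}

\end{document}
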